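\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\textbf{NECKPINCHES OF CONVEX HYPERSURFACES UNDER MEAN CURVATURE FLOW IN POSITIVELY CURVED SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A strictly convex closed hypersurface moving by mean curvature shrinks to a round point if the ambient space is locally symmetric with nonnegative curvature (Huisken, 1986). We show that this fails for general ambient spaces of positive curvature, in every hypersurface dimension $n\geq 2$. Each sufficiently long ellipsoid of revolution contains a strictly convex sphere whose first singularity is a neckpinch, and the weak flow can be made to split into as many pieces as one likes. Pinching assumptions on the principal curvatures do not help: for suitable metrics with positive curvature operator, the same happens to a totally umbilic sphere.
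\end{abstract}

\vspace{.5cm}

\textbf{1. Convex hypersurfaces in a positively curved space.}
\vspace{.2cm}

Let $(M^{n+1},g)$ be a closed Riemannian manifold, $n\geq 2$, and let $K_0\subset M$ be a compact region bounded by a smooth connected hypersurface $\Sigma_0$. Denote by $\nu$ the outward unit normal, by $h$ the second fundamental form and by $H$ its trace. We call $\Sigma_0$ \emph{strictly convex} if $h>0$; our signs are such that small geodesic spheres have this property. Mean curvature flow,
$$\partial_tF=-H\nu,$$
has a smooth solution $\Sigma_t=\partial K_t$ on a maximal interval $[0,T)$. For $t\geq T$ we continue $K_t$ as the level set flow of $K_0$ (see section 2).

In Euclidean space, strictly convex hypersurfaces shrink to round points \cite{Huisken84}. In \cite{Huisken86} Huisken obtained the same conclusion in a Riemannian manifold with sectional curvature at least $-k_1\leq 0$ and $|\nabla Rm|\leq\Lambda$, provided the initial hypersurface has $H>0$ and
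$$Hh>nk_1\,g+\frac{n^2\Lambda}{H}\,g.\eqno(1.1)$$
For a locally symmetric space of nonnegative curvature, (1.1) is just strict convexity. In general the term with $\Lambda$ is needed in the proof, since the evolution equation of $h$ contains a source term linear in $\nabla Rm$, and this spoils the null eigenvector condition in the maximum principle for tensors. Andrews \cite{Andrews} removed the dependence on $\nabla Rm$ by changing the equation. For a class of fully nonlinear speeds, including the harmonic mean of the principal curvatures, \emph{every} strictly convex closed hypersurface in a space of nonnegative curvature contracts to a round point.

These two theorems leave the following question for mean curvature flow itself:

\begin{center}
\emph{If $M$ has positive sectional curvature, does every strictly convex\\ closed hypersurface shrink to a round point?}
\end{center}

The failure of the maximum principle does not decide this, since convexity might be lost for a while and then recovered. We show that the answer is negative, already for the ellipsoids
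$$E_L=\{(x,y,z)\in\mathbb{R}\times\mathbb{R}^n\times\mathbb{R}\,:\ x^2+|y|^2+z^2/L^2=1\}$$
with the metric induced from $\mathbb{R}^{n+2}$.
\vspace{.2cm}

\textbf{Theorem 1.1.} Let $n\geq2$ and $m\geq2$. For all sufficiently large $L$, the ellipsoid $E_L$ contains a smooth, embedded, strictly convex $n$-sphere $\Sigma_0=\partial K_0$ with the following properties.

(i) $T<\infty$, and there are two nonempty open sets, one contained in $K_t$ and the other disjoint from $K_t$, for all $t<T$. In particular, $\Sigma_t$ does not shrink to a point.

(ii) Every singularity at time $T$ is a neckpinch: its tangent flows are shrinking cylinders $S^{n-1}\times\mathbb{R}$ of multiplicity one.

(iii) At some time $t_*\geq T$, the set $K_{t_*}$ has at least $m$ connected components with nonempty interior.
\vspace{.2cm}

Thus the term with $\Lambda$ cannot be deleted from (1.1), and the change of speed in \cite{Andrews} is necessary for the conclusion obtained there.

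The spheres in Theorem 1.1 are long and thin. One might hope to replace (1.1) by a scale-invariant pinching condition, such as $h\geq\epsilon Hg$ with $H>0$. The second theorem shows that even the strongest condition of this kind is insufficient.
\vspace{.2cm}

\textbf{Theorem 1.2.} Let $n\geq2$ and $m\geq2$. There are a smooth metric on $S^{n+1}$ with positive curvature operator and a smooth embedded $n$-sphere $\Sigma_0=\partial K_0$ with
$$h=\frac Hn\,g,\qquad H>0\quad\mbox{on }\Sigma_0,$$
for which (i), (ii) and (iii) hold.
\vspace{.2cm}

Both proofs use explicit barriers. Section 2 contains the comparison lemma, section 3 the computations on $E_L$, and section 4 a criterion for (i) and (iii). The two examples are constructed in sections 5 and 6. Statement (ii) is proved for both in section 7.

Forcing a singularity by protecting two regions with inner barriers, while an outer barrier cuts the connection between them, is a classical device. It was used for dumbbells in $\mathbb{R}^3$ by Grayson \cite{GraysonNote} and Angenent \cite{Angenent}; see also \cite{AAG}. In those examples the neck is present from the start. Here the initial hypersurface has no neck, and the ambient curvature has to create one. We are not aware of an earlier example of this under positive sectional curvature.
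\vspace{.2cm}

\emph{Remark 1.1.} The following heuristic, which is not used in the proofs, explains the construction. Put $s=z/L$. For large $L$ the slices $\{s=const.\}$ of $E_L$, which are round spheres of radius $R=\sqrt{1-s^2}$, hardly interact. Within one slice, the cap $\{x\leq-q\}$ disappears at time
$$\frac{R^2}{n-1}\,\log\frac Rq.$$
Convexity of the region $\{x\leq -q(s)\}$ essentially requires the function $q>0$ to be convex. But a convex function can drop through many orders of magnitude, one after another, while $R$ decreases. The extinction time of the slices then has many local maxima.
\vspace{.4cm}

\textbf{2. Level set flow and a comparison lemma.}
\vspace{.2cm}

The level set equation on a closed manifold $(M,g)$ is
$$U_t=\Big(g^{-1}-\frac{\nabla U\otimes\nabla U}{|\nabla U|^2}\Big):\nabla^2U,\eqno(2.1)$$
where the colon denotes contraction. We use the following standard facts, due to Evans--Spruck \cite{ES} and Chen--Giga--Goto \cite{CGG} in Euclidean space and to Ilmanen \cite{Ilmanen} on manifolds.

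(L1) Each continuous function $U_0$ is the initial value of a unique continuous viscosity solution $U$. A continuous subsolution which starts below $U$ stays below it, and a continuous supersolution which starts above $U$ stays above it.

(L2) If $U_0\geq0$ has zero set $K_0$, the zero set $K_t$ of $U(\cdot,t)$ depends only on $K_0$ and $t$. This defines the level set flow of $K_0$.

(L3) If $K_0$ is a region bounded by a smooth hypersurface $\Sigma_0$, then for $t<T$ the set $K_t$ is the corresponding region bounded by the smooth solution $\Sigma_t$.
\vspace{.2cm}

Let $\Psi$ be a smooth function on $M\times[0,t_*]$. At a given point, call a symmetric contravariant 2-tensor $\mathfrak a$ \emph{admissible} for $\Psi$ if
$$\mathfrak a=g^{-1}-\eta\otimes\eta\quad\mbox{with }|\eta|\leq1,\qquad\mathfrak a(d\Psi,\cdot)=0.$$
Where $d\Psi\neq0$, this forces $\eta=\pm\nabla\Psi/|\nabla\Psi|$. Where $d\Psi=0$, every $\eta$ is allowed. A smooth function satisfying $\Psi_t\leq\mathfrak a:\nabla^2\Psi$ everywhere, for all admissible $\mathfrak a$, is a viscosity subsolution of (2.1). The reverse inequality gives a supersolution.
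\vspace{.2cm}

\textbf{Lemma 2.1.} (a) Suppose $\Psi_t<\mathfrak a:\nabla^2\Psi$ on $\{\Psi=0\}$ for all admissible $\mathfrak a$. If $K_0\subset\{\Psi(\cdot,0)\leq0\}$, then $K_t\subset\{\Psi(\cdot,t)\leq0\}$ for $0\leq t\leq t_*$.

(b) Suppose $\Psi_t>\mathfrak a:\nabla^2\Psi$ on $\{\Psi=0\}$ for all admissible $\mathfrak a$. If $\{\Psi(\cdot,0)\leq0\}\subset K_0$, then $\{\Psi(\cdot,t)\leq0\}\subset K_t$ for $0\leq t\leq t_*$.
\vspace{.2cm}

\emph{Proof.} The pairs consisting of a point of $M\times[0,t_*]$ and an admissible tensor at that point form a compact set. Hence, in either case, the strict inequality holds on $\{|\Psi|\leq\delta\}$ for some $\delta>0$. Choose a smooth nondecreasing function $\chi$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and is constant on $[\delta,\infty)$. Set $V=\chi(\Psi)$.

Where $\chi'(\Psi)>0$, the functions $V$ and $\Psi$ have the same admissible tensors. Since $\mathfrak a(d\Psi,\cdot)=0$,
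$$V_t-\mathfrak a:\nabla^2V=\chi'(\Psi)\,(\Psi_t-\mathfrak a:\nabla^2\Psi).$$
Where $\chi'(\Psi)=0$ we also have $\chi''(\Psi)=0$, because $\chi'\geq0$; so $V_t$ and $\nabla^2V$ vanish there. Thus $V$ is a subsolution in case (a) and a supersolution in case (b).

In case (a) take $U_0=V(\cdot,0)+\mbox{dist}(\cdot,K_0)$, and in case (b) take $U_0=\min\{V(\cdot,0),\mbox{dist}(\cdot,K_0)\}$. In both cases $U_0\geq0$ has zero set $K_0$. By (L1), $U\geq V$ in case (a), and $0\leq U\leq V$ in case (b). The zero set of $V$ is $\{\Psi\leq0\}$, so the conclusions follow from (L2).\hfill$\square$
\vspace{.2cm}

We call $\Psi$ an \emph{outer barrier} if it satisfies the differential inequality in (a), and an \emph{inner barrier} if it satisfies the one in (b).
\vspace{.4cm}

\textbf{3. Computations on the ellipsoid.}
\vspace{.2cm}

From now on $L\geq1$, $g$ is the induced metric of $E_L$, and $s=z/L\in[-1,1]$. A prime denotes differentiation in $s$. The outward unit normal and the second fundamental form of $E_L$ in $\mathbb{R}^{n+2}$ are
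$$\mathbf n=\frac1W\Big(x,y,\frac sL\Big),\qquad B=\frac1W\big(g-(1-L^{-2})\,dz^2\big),\qquad W^2=1-s^2+\frac{s^2}{L^2}.$$
We record the following consequences:
$$\max\{1-s^2,L^{-2}\}\leq W^2\leq1,\qquad L^{-2}g\leq B\leq Lg,\qquad|\nabla x|^2=1-\frac{x^2}{W^2}.\eqno(3.1)$$
By the Gauss equation, the curvature operator of $E_L$ is at least $L^{-4}$.

If $f$ is a smooth function on $\mathbb{R}^{n+2}$, the Hessian of its restriction to $E_L$ is
$$\nabla^2f=D^2f-(\partial_{\mathbf n}f)\,B.\eqno(3.2)$$
All our barriers have the form
$$\Psi=x+p(s,t).$$
For these, $\partial_{\mathbf n}\Psi=(x+sp'/L^2)/W$. Hence, on $\{\Psi=0\}$,
$$\nabla^2\Psi=\frac{p''}{L^2}\,dz^2+\frac1{W^2}\Big(p-\frac{sp'}{L^2}\Big)\big(g-(1-L^{-2})\,dz^2\big).\eqno(3.3)$$

To treat both theorems at once, we allow a conformal change
$$\hat g=e^{2\theta}g,\qquad\theta=b(s)\,x,\eqno(3.4)$$
where $b\geq0$ is smooth on $[-1,1]$. For Theorem 1.1 we will take $b\equiv0$. Quantities without a hat refer to $g$.
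\vspace{.2cm}

\textbf{Lemma 3.1.} Let $\hat{\mathfrak a}$ be admissible for $\Psi=x+p$ with respect to $\hat g$, at a point where $\Psi=0$. Then $\hat{\mathfrak a}:\hat\nabla^2\Psi=e^{-2\theta}X$, where
$$X=\vartheta\,\frac{p''}{L^2}+\frac{\kappa}{W^2}\Big(p-\frac{sp'}{L^2}\Big)+nb\Big(1-\frac{p^2}{W^2}\Big)+{\cal E}\eqno(3.5)$$
for some numbers $\vartheta\in[0,1]$, $\kappa\in[n-1,n+1]$ and ${\cal E}$, with
$$|{\cal E}|\leq n\,\frac{b\,|p'|}L+n\,\frac{|p|\,|b'|}L\Big(1+\frac{|p'|}L\Big).$$

\emph{Proof.} We have $\hat{\mathfrak a}=e^{-2\theta}\mathfrak a$, where $\mathfrak a=g^{-1}-\eta\otimes\eta$ is admissible with respect to $g$. The Hessians are related by
$$\hat\nabla^2\Psi=\nabla^2\Psi-d\theta\otimes d\Psi-d\Psi\otimes d\theta+\langle\nabla\theta,\nabla\Psi\rangle\,g.$$
The two middle terms are annihilated by $\mathfrak a$. Moreover $\mathfrak a:g=n$ unless $\nabla\Psi=0$, in which case the last term vanishes. So
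$$X=\mathfrak a:\nabla^2\Psi+n\langle\nabla\theta,\nabla\Psi\rangle.$$
Contracting (3.3) with $\mathfrak a$ gives the first two terms of (3.5), with
$$\vartheta=\mathfrak a(dz,dz)\in[0,1],\qquad\kappa=n+1-|\eta|^2-(1-L^{-2})\vartheta\in[n-1,n+1].$$
For the remaining terms, expand the product of
$$\nabla\theta=b\,\nabla x+\frac{xb'}L\,\nabla z\qquad\mbox{and}\qquad\nabla\Psi=\nabla x+\frac{p'}L\,\nabla z,$$
using (3.1), $x=-p$ and $|\nabla x|,|\nabla z|\leq1$.\hfill$\square$
\vspace{.2cm}

\emph{Remark 3.1.} The bounds on $\vartheta$ and $\kappa$ hold at critical points of $\Psi$ too. This matters because the zero set of an outer barrier has to change topology. The hypothesis $n\geq2$ enters through the bound $\kappa\geq1$.
\vspace{.4cm}

\textbf{4. A criterion for pinching.}
\vspace{.2cm}

\textbf{Lemma 4.1.} Give $E_L$ a metric of the form (3.4), and let $K_0$ be a compact region bounded by a smooth connected hypersurface. Let $p$ and $P$ be smooth on $[-1,1]\times[0,t_*]$, with $p\geq0$ and $P_t\geq0$. Assume:

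(1) $x+p$ is an outer barrier and $x+P$ is an inner barrier;

(2) $\{x+P(s,0)\leq0\}\subset K_0\subset\{x+p(s,0)\leq0\}$;

(3) there are points $-1<\tau_1<\sigma_1<\tau_2<\dots<\sigma_{m-1}<\tau_m<1$, $m\geq2$, such that
$$p(\sigma_j,t_*)>1\quad(1\leq j<m),\qquad P(\tau_j,t_*)<\sqrt{1-\tau_j^2}\quad(1\leq j\leq m).$$
Then statements (i) and (iii) of Theorem 1.1 hold.
\vspace{.2cm}

\emph{Proof.} By Lemma 2.1,
$$\{x+P(s,t)\leq0\}\subset K_t\subset\{x+p(s,t)\leq0\},\qquad0\leq t\leq t_*.$$
At the point $o_j=(-\sqrt{1-\tau_j^2},0,L\tau_j)$ we have $x+P(s,t_*)<0$. Since $P_t\geq0$, a fixed neighborhood of $o_j$ lies in $K_t$ for all $t\leq t_*$. Since $p\geq0$, the open set $\{x>0\}$ is disjoint from $K_t$ for all these times.

On the slice $\{s=\sigma_j\}$ we have $x+p(s,t_*)>0$, because $x\geq-1$. Thus $K_{t_*}$ misses these $m-1$ slices, and $o_1,\dots,o_m$ are interior points of distinct components of $K_{t_*}$. By (L3), $K_t$ is connected for $t<T$. Therefore $T\leq t_*$, and (i) and (iii) follow.\hfill$\square$
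\vspace{.4cm}

\textbf{5. A strictly convex sphere in the ellipsoid.}
\vspace{.2cm}

In this section $b\equiv0$. We first choose all the data independently of $L$, and then take $L$ large.
\vspace{.2cm}

\emph{Choice of the profile.} Set $\tau_1=0$. Having chosen $\tau_j$, with $j<m$, choose $\sigma_j\in(\tau_j,1)$ so close to $1$ that
$$\mu_j:=\frac{n+2}{1-\tau_j^2}\ <\ \lambda_j:=\frac1{2(1-\sigma_j^2)},$$
and then choose any $\tau_{j+1}\in(\sigma_j,1)$. Define $\mu_m$ by the same formula as $\mu_j$. Then $\mu_1<\lambda_1<\mu_2<\dots<\lambda_{m-1}<\mu_m$. Fix numbers $a_j\in(\mu_j,\lambda_j)$ for $j<m$, and $a_m>\mu_m$. They form an increasing sequence.

For $j<m$ let $\varphi_j$ be a smooth convex function on $\mathbb{R}$ which is positive for $s<\tau_{j+1}$ and zero for $s\geq\tau_{j+1}$. Let $\varphi_m\equiv1$. For $t_*>0$, define the smooth, positive, convex function
$$q(s)=\sum_{j=1}^me^{-a_jt_*}\varphi_j(s).$$
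Since $\varphi_i(\tau_j)=0$ for $i<j$, we have
$$q(\tau_j)\leq e^{-a_jt_*}\sum_{i\geq j}\varphi_i(\tau_j),\qquad q(\sigma_j)\geq e^{-a_jt_*}\varphi_j(\sigma_j)>0.$$
We may therefore fix $t_*$ so large that
$$q(\sigma_j)\,e^{\lambda_jt_*}>1\quad(j<m),\qquad q(\tau_j)\,e^{\mu_jt_*}<\sqrt{1-\tau_j^2}\quad(j\leq m).\eqno(5.1)$$
In particular $q(0)<1$. The initial region is
$$K_0=E_L\cap\{x+q(s)\leq0\}.$$

\textbf{Lemma 5.1.} For large $L$, the boundary $\Sigma_0$ of $K_0$ is a smooth, embedded, strictly convex $n$-sphere.
\vspace{.2cm}

\emph{Proof.} Parametrize the hypersurface $\{x=-q(s)\}$ of $\mathbb{R}^{n+2}$ by $(y,s)$. On it, the defining function of $E_L$ becomes
$$f(y,s)=|y|^2+s^2+q(s)^2.$$
This function is uniformly convex, and $f(0,0)<1$. So $1$ is a regular value of $f$, and $\{f=1\}$ is a sphere. It follows that the two hypersurfaces meet transversally, in a sphere $\Sigma_0$, and that $\Phi=x+q(s)$ has nonzero gradient on $E_L$ along $\Sigma_0$.

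Now apply (3.3) with $p=q$. We have $q''\geq0$, and $q-sq'/L^2>0$ on $[-1,1]$ when $L$ is large. Thus $\nabla^2\Phi$ is positive definite at the points of $\Sigma_0$, and so is $h=|\nabla\Phi|^{-1}\nabla^2\Phi|_{T\Sigma_0}$.\hfill$\square$
\vspace{.2cm}

\emph{The barriers.} Fix $s_0\in(\tau_m,1)$. Choose smooth functions $\rho>0$ and $\zeta\geq0$ on $[-1,1]$ such that
$$(1-s^2)\rho\leq1\ \mbox{ everywhere},\qquad(1-s^2)\rho=1\ \mbox{ for }|s|\leq s_0,$$
$$\zeta=0\ \mbox{ on }[0,\tau_m],\qquad\zeta=1\ \mbox{ for }|s|\geq s_0.$$
Define
$$p(s,t)=q(s)\,e^{\rho(s)t/2},\qquad P(s,t)=\big(q(s)+\zeta(s)\big)\,e^{(n+2)\rho(s)t}.$$
Hypothesis (2) of Lemma 4.1 is immediate, and hypothesis (3) is (5.1). It remains to check (1).

The functions $p$ and $P$ are smooth and positive on the compact set $[-1,1]\times[0,t_*]$, and do not depend on $L$. Hence
$$|p'|+|p''|\leq Cp,\qquad|P'|+|P''|\leq CP,$$
where $C$ denotes constants independent of $L$.

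On $\{x+p=0\}$, Lemma 3.1 with $\kappa\geq1$ and $W\leq1$ gives, for large $L$,
$$X\geq\Big(1-\frac C{L^2}\Big)\frac p{W^2}.$$
On the other hand $\rho W^2\leq(1-s^2)\rho+\rho/L^2\leq1+C/L^2$, so that
$$p_t=\frac{\rho\,p}2\leq\frac12\Big(1+\frac C{L^2}\Big)\frac p{W^2}<X$$
for large $L$. Thus $x+p$ is an outer barrier.

On $\{x+P=0\}$ we have $P\leq1$, and therefore $|s|<s_0$. There $\rho\geq1$ and $W^{-2}\leq\rho$. Lemma 3.1 applied to $P$, with $\kappa\leq n+1$, gives
$$X\leq\Big(n+1+\frac C{L^2}\Big)\rho P<(n+2)\rho P=P_t$$
for large $L$. Thus $x+P$ is an inner barrier.

By Lemma 4.1, parts (i) and (iii) of Theorem 1.1 are proved.
\vspace{.2cm}

\emph{Remark 5.1.} The barrier inequalities above are homogeneous in $p$ and in $P$, and (5.1) is strict. So we may replace $p$ by $(1-\delta)p$ and $P$ by $(1+\delta)P$, for small $\delta>0$. The first region in (2) then lies in the interior of $K_0$, and $K_0$ lies in the interior of the second. Consequently (i) and (iii) persist under $C^2$-small perturbations of $\Sigma_0$, with no symmetry assumption.
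\vspace{.4cm}

\textbf{6. A totally umbilic sphere.}
\vspace{.2cm}

We now take $K_0=\{x\leq0\}$, and use the conformal factor to make its boundary strictly convex. Put $\mu=3n+2$, and fix points
$$-\tfrac12<\tau_1<\sigma_1<\tau_2<\dots<\sigma_{m-1}<\tau_m<\tfrac12.$$
Choose smooth functions $\beta$ and $\gamma$ on $[-1,1]$ with
$$\beta\geq6,\qquad\beta(\sigma_j)=6,\qquad\beta(\tau_j)=14\mu+1,$$
$$\gamma\leq\beta,\qquad\gamma(\tau_j)=14\mu+1,\qquad\gamma<0\ \mbox{ for }|s|\geq\tfrac12.$$
Let $\hat g$ be the metric (3.4) with
$$b(s)=L^{-\beta(s)}.$$
Write $\epsilon=(\log L)/L$. For large $L$, with constants independent of $L$,
$$0<b\leq L^{-6},\qquad\frac{|b'|}L+\frac{|b''|}{L^2}\leq C\epsilon\,b.\eqno(6.1)$$
The second estimate also holds with $L^{-\gamma(s)}$ in place of $b$.
\vspace{.2cm}

\textbf{Lemma 6.1.} For large $L$, the metric $\hat g$ has positive curvature operator. The sphere $\Sigma_0=\{x=0\}$ is totally umbilic in $\hat g$, and its principal curvatures equal $b(s)>0$.
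\vspace{.2cm}

\emph{Proof.} By (6.1), the first and second Euclidean derivatives of $\theta=b(z/L)x$ are $O(L^{-6})$ along $E_L$. By (3.1) and (3.2),
$$|\nabla^2\theta|+|\nabla\theta|^2\leq CL^{-5}.$$
The conformal change formula shows that $e^{2\theta}$ times the curvature operator of $\hat g$ differs from that of $g$ by at most $C(|\nabla^2\theta|+|\nabla\theta|^2)$. The curvature operator of $g$ is at least $L^{-4}$, so the first claim follows.

The sphere $\Sigma_0$ is the fixed set of the reflection $x\mapsto-x$, so it is totally geodesic for $g$. Its outward unit normal is $\nu=\partial_x$. In the metric $\hat g$, all its principal curvatures are therefore equal to $e^{-\theta}\partial_\nu\theta=b(s)$.\hfill$\square$
\vspace{.2cm}

\emph{The barriers.} Define
$$t_*=14\log L,\qquad p(s,t)=b(s)\,(e^{t/2}-1),\qquad P(s,t)=L^{-\gamma(s)}e^{\mu t}.$$
Since $p(\cdot,0)=0$ and $P>0$, hypothesis (2) of Lemma 4.1 holds. Hypothesis (3) holds for large $L$, because
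$$p(\sigma_j,t_*)=L-L^{-6},\qquad P(\tau_j,t_*)=L^{-1}.$$
Both $p$ and $P$ are products of a function of $s$ and a function of $t$. So, uniformly in $t$,
$$\frac{|p'|}L+\frac{|p''|}{L^2}\leq C\epsilon\,p,\qquad\frac{|P'|}L+\frac{|P''|}{L^2}\leq C\epsilon\,P.$$

On $\{x+p=0\}$ we have $0\leq p\leq1$. Hence $|{\cal E}|\leq C\epsilon p$ in Lemma 3.1, and $nbp^2/W^2\leq C\epsilon p/W^2$. Using $\kappa\geq1$ and $W\leq1$, we find for large $L$
$$X\geq(1-C\epsilon)\frac p{W^2}+nb>\frac{p+b}2=p_t>0.$$
Also $\theta=-bp\leq0$ there. Thus $e^{-2\theta}X>p_t$, and $x+p$ is an outer barrier.

On $\{x+P=0\}$ we have $P\leq1$, which forces $|s|<1/2$ and hence $W^2\geq3/4$. Moreover $b\leq P$, since $\gamma\leq\beta$. Lemma 3.1 applied to $P$ gives
$$X\leq\Big(\frac43(n+1)+n+C\epsilon\Big)P.$$
Now $\frac43(n+1)+n<\mu$, and $e^{-2\theta}\leq e^{2L^{-6}}$. So $e^{-2\theta}X<\mu P=P_t$ for large $L$, and $x+P$ is an inner barrier.

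Lemma 4.1 now gives parts (i) and (iii) in Theorem 1.2.
\vspace{.4cm}

\textbf{7. Behavior at the first singular time.}
\vspace{.2cm}

We use the structure theory for mean convex flows, due to White \cite{White03} and extended to arbitrary ambient manifolds and dimensions by Haslhofer and Hershkovits \cite{HH}. Suppose $K_0$ is a compact region in a closed Riemannian manifold, with smooth boundary and $H>0$. Then every tangent flow at a singular point is a shrinking $S^{n-k}\times\mathbb{R}^k$ of multiplicity one, with $0\leq k\leq n-1$. By the local regularity theorem \cite{White05}, the rescaled flows converge to it smoothly on compact subsets of $\{t<0\}$.

In both of our examples $H>0$ on $\Sigma_0$. The group $O(n)$, acting on the variable $y$, preserves the metric and $\Sigma_0$. By uniqueness it preserves each $\Sigma_t$.
\vspace{.2cm}

\textbf{Proposition 7.1.} For the flows of sections 5 and 6, every singular point at time $T$ lies on the circle $\{y=0\}$, and all its tangent flows have $k=1$.
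\vspace{.2cm}

\emph{Proof.} Fix a singular point $o$ and a tangent flow at $(o,T)$, taken in normal coordinates at $o$.

Suppose $k=0$. By smooth convergence, along a sequence of times $t\rightarrow T$ the hypersurface $\Sigma_t$ has a closed component in a ball of radius $O(\sqrt{T-t})$. As $\Sigma_t$ is connected, this component is all of $\Sigma_t$. Then one of the two regions bounded by $\Sigma_t$ has volume tending to zero, which contradicts (i). Hence $1\leq k\leq n-1$.

Suppose next that $y(o)\neq0$. The Killing fields of the action are tangent to $\Sigma_t$. In the blow-up they become constant fields, spanning the $(n-1)$-dimensional tangent space of the orbit of $o$. So $k=n-1$, and the factor $\mathbb{R}^k$ is this tangent space. The surface
$$S=\{(x,y,z)\in E_L:\ y\mbox{ is a positive multiple of }y(o)\}$$
is orthogonal to the orbit at $o$, and its tangent plane cuts the limit cylinder transversally in a circle. Thus, for some $t<T$, the set $\Sigma_t\cap S$ contains a closed embedded curve. The orbit of this curve is a closed hypersurface contained in $\Sigma_t$ and diffeomorphic to $S^1\times S^{n-1}$. This is impossible, since $\Sigma_t$ is an $n$-sphere.

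So $y(o)=0$. Then $O(n)$ fixes $o$, and acts on the tangent space $\mathbb{R}^n\oplus\mathbb{R}$ in the standard way. The tangent flow is invariant under this action, hence so is the subspace $\mathbb{R}^k$. The only invariant subspace of dimension between $1$ and $n-1$ is the line $\{0\}\oplus\mathbb{R}$. Therefore $k=1$.\hfill$\square$
\vspace{.2cm}

This proves (ii), and completes the proofs of Theorems 1.1 and 1.2.
\vspace{.4cm}

\textbf{8. Final comments.}
\vspace{.2cm}

1. The restriction $n\geq2$ is necessary. On a closed surface, an embedded closed curve moving by curvature either shrinks to a point or exists for all time \cite{Grayson} (see also \cite{Gage}), so it cannot pinch.

2. Our metrics are far from round: the ratio of the smallest to the largest sectional curvature tends to zero as $L\rightarrow\infty$, and we have not estimated how large $L$ must be. It would be interesting to know whether strict convexity suffices for convergence to a round point when the ambient curvature is sufficiently pinched, for instance strictly $1/4$-pinched.

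3. In Theorem 1.2 the principal curvatures agree at each point of $\Sigma_0$, but their common value varies from point to point, and the proof depends on this. We have not treated initial hypersurfaces which are totally umbilic with \emph{constant} mean curvature.

\end{document}
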